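\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\e}{{\rm e}}
\newcommand{\h}{{\sf h}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\HS}{{\sf HS}}
\newcommand{\Hess}[1]{{\rm Hess}(#1)}
\newcommand{\Test}{{\rm Test}(\X)}
\newcommand{\lip}{{\rm lip}}
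\newcommand{\supp}{{\rm supp}}

\title{A short proof of the second order differentiation formula,\\
valid on $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to give a short proof of the theorem of Gigli and Tamanini
according to which, on an $\RCD^*(K,N)$ space, the second derivative of an $H^{2,2}$
function along a $W_2$-geodesic is given by its Hessian. The proof does not use the
dimension, so the theorem extends to $\RCD(K,\infty)$ spaces.

The geodesic is never approximated. We apply the heat flow to its Kantorovich potentials
and study the defect that this creates in the Hamilton--Jacobi equation. Two facts suffice:
\begin{itemize}
\item[-] the defect is small along the geodesic, by Kantorovich duality;
\item[-] the defect is a non-negative supersolution of the heat equation, by Bochner's
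inequality.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

An $\RCD$ space (\cite{AGSb}, \cite{AGMR}, \cite{G15}) carries a Sobolev calculus, defined
by integration by parts, and a supply of geodesics, provided by optimal transport. To draw
geometric conclusions from the former, one has to know that its derivatives are the
derivatives along the latter. Sobolev functions are defined only almost everywhere, so the
comparison is made along an \emph{optimal geodesic test plan}. This is a probability measure
$\ppi$ on $C([0,1],\X)$ such that, writing $\e_t(\gamma):=\gamma_t$ and
$\mu_t:=(\e_t)_*\ppi$, for some $C>0$ we have
\[
\mu_t\le C\mm\quad\forall t\in[0,1],\qquad\qquad
\iint_0^1|\dot\gamma_t|^2\,\d t\,\d\ppi(\gamma)=W_2^2(\mu_0,\mu_1)<\infty .
\]
For first derivatives the comparison is due to Gigli \cite{G13}. For second derivatives,
with the Hessian constructed in \cite{G18}, it is the main theorem of Gigli and Tamanini
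\cite{GT}, who proved the following statement on $\RCD^*(K,N)$ spaces with $N<\infty$ (see
\cite{GTc} for the compact case).

\begin{Theorem}[Second order differentiation formula]\label{thm:main}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space, let $\ppi$ be an optimal geodesic test
plan with bounded support and let $f\in H^{2,2}(\X)$. For each $t\in[0,1]$ choose any
$s\in[0,1]\setminus\{t\}$ and any $\phi_t$ such that $-(s-t)\phi_t$ is a Kantorovich
potential from $\mu_t$ to $\mu_s$.

Then $t\mapsto f\circ\e_t$ is of class $C^2([0,1],L^2(\ppi))$, and for all $t\in[0,1]$
\begin{equation}\label{eq:main}
\frac{\d}{\d t}(f\circ\e_t)=\la\nabla f,\nabla\phi_t\ra\circ\e_t,\qquad\qquad
\frac{\d^2}{\d t^2}(f\circ\e_t)=\Hess f(\nabla\phi_t,\nabla\phi_t)\circ\e_t .
\end{equation}
\end{Theorem}

In terms of measures the result reads as follows.

\begin{Theorem}[Integrated form]\label{thm:int}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space and let $(\mu_t)$ be the $W_2$-geodesic
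between two probability measures with bounded densities and bounded supports. Let $f$ and
$\phi_t$ be as above.

Then $t\mapsto\int f\,\d\mu_t$ is of class $C^2([0,1])$, and for all $t\in[0,1]$
\[
\frac{\d}{\d t}\int f\,\d\mu_t=\int\la\nabla f,\nabla\phi_t\ra\,\d\mu_t,\qquad\qquad
\frac{\d^2}{\d t^2}\int f\,\d\mu_t=\int\Hess f(\nabla\phi_t,\nabla\phi_t)\,\d\mu_t .
\]
\end{Theorem}

Two comments on the hypotheses:
\begin{itemize}
\item[-] Every $\RCD^*(K,N)$ space is $\RCD(K,\infty)$ (see \cite{EKS}), so these statements
contain Theorems 1.2 and 1.3 of \cite{GT}. As far as we know, the case $N=\infty$ is new.
The space need not be locally compact and $\mm$ need not be finite.
\item[-] No regularity is asked of $\phi_t$. It always agrees $\mu_t$-a.e.\ with a Lipschitz
function (Section \ref{se:setting}), so $\nabla\phi_t$ is defined $\mu_t$-a.e.\ by locality.
\end{itemize}

The formula has been used, for example, by Kapovitch--Ketterer \cite{KK} and in Deng's
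proof that $\RCD(K,N)$ spaces are non-branching \cite{Deng}. We know of no proof of it other
than that of Gigli and Tamanini, which approximates the geodesic by entropic interpolations.
In that proof one solves the Schr\"odinger problem and bounds the resulting densities and
potentials through Gaussian heat kernel estimates and the inequalities of Hamilton and
Li--Yau. One then differentiates the entropy twice to control the acceleration, and
identifies the limit by means of compactness and regular Lagrangian flows. The vanishing
viscosity part of this programme was later carried over to $\RCD(K,\infty)$ spaces in
\cite{GTT}.

A related line of work passes from Hessian bounds to convexity along geodesics by changing
the reference measure: see Ketterer \cite{Ket}, Han \cite{Han} and the recent preprint
\cite{OAI}. These results are inequalities, under a constant or continuous scalar bound on
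the Hessian. They do not identify the second derivative.

\bigskip

We now describe our argument, taking $K=0$ for simplicity. The velocity of $(\mu_t)$ is
$v_t=\nabla\varphi_t$, where $\varphi_t$ is given by the Hopf--Lax formula and satisfies
$\partial_t\varphi_t+\frac12|\nabla\varphi_t|^2\le0$. We would like to differentiate
$\int\la\nabla f,\nabla\varphi_t\ra\,\d\mu_t$, but $\varphi_t$ is merely Lipschitz. So we
leave $\mu_t$ as it is and, with $\h_\eps$ denoting the heat flow, put
\[
u^\eps_t:=\h_\eps\varphi_t,\qquad\qquad
S^\eps_t:=\eps-\partial_tu^\eps_t-\tfrac12|\nabla u^\eps_t|^2 .
\]
Thus $S^\eps_t$ is the defect in the Hamilton--Jacobi equation; the summand $\eps$ only
serves to keep it away from zero. For a test function $f$ the Leibniz rule gives
\begin{equation}\label{eq:i1}
\frac\d{\d t}\int\la\nabla f,\nabla u^\eps_t\ra\,\d\mu_t
=\int\Hess f(\nabla u^\eps_t,v_t)+\Hess{u^\eps_t}(\nabla f,v_t-\nabla u^\eps_t)
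-\la\nabla f,\nabla S^\eps_t\ra\,\d\mu_t ,
\end{equation}
and we have to get rid of the last two terms. This takes two estimates.
\begin{itemize}
\item[-] \underline{First order}. By the Bakry--\'Emery estimate $u^\eps$ is still a
subsolution of the Hamilton--Jacobi equation, hence a competitor in the dual transport
problem. On $[a,b]\subset(0,1)$ it is optimal up to an error $O(\eps)$, which means that
\begin{equation}\label{eq:i2}
\int_a^b\!\!\int S^\eps_t+\tfrac12|\nabla u^\eps_t-v_t|^2\,\d\mu_t\,\d t\le C\eps .
\end{equation}
\item[-] \underline{Second order}. By Bochner's inequality,
$(\partial_\eps-\Delta)S^\eps_t\ge|\Hess{u^\eps_t}|^2_\HS$. Multiplying by
$(S^\eps_t)^{-1/2}$ and integrating by parts we get
\begin{equation}\label{eq:i3}
\int_0^1I(\eps)\,\d\eps<\infty,\qquad\text{where}\quad
I(\eps):=\int_0^1\!\!\int\frac{|\nabla S^\eps_t|^2}{S^\eps_t}
+|\Hess{u^\eps_t}|_\HS^2\,\d\mu_t\,\d t .
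\end{equation}
\end{itemize}
By the Cauchy--Schwarz inequality the unwanted terms in \eqref{eq:i1} are at most
$C\sqrt{\eps I(\eps)}$ in $L^1(a,b)$. Since $I$ is integrable and $1/\eps$ is not, this
tends to zero along a sequence, and the formula follows.

It is pointed out in \cite{GT} that PDE estimates on a viscous approximation should not be
enough to prove the formula, since they do not distinguish geodesics from other curves. This
agrees with the above: the optimality of $(\mu_t)$ enters through \eqref{eq:i2}.

\bigskip

The individual ingredients have precedents. Computing with regular vector fields and then
showing that an acceleration term vanishes is the scheme of \cite{G18} and \cite{GT}. That
the heat flow preserves subsolutions of the Hamilton--Jacobi equation underlies Kuwada's
duality \cite{Kuw} and the commutation inequality of Bakry--Gentil--Ledoux \cite{BGL}.
Testing a mollified solution against a minimizing measure, so as to bound both the error in
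the gradient and the defect, is a device of Evans--Gomes \cite{EG} in weak KAM theory; see
also \cite{San} on regularity via duality. The parabolic inequality for $S^\eps_t$ is the
computation of Bakry--\'Emery \cite{BE}, and testing a supersolution with a negative power
of itself goes back to Moser \cite{Mos}. What we add is the observation that
\eqref{eq:i2} and \eqref{eq:i3} hold for the same regularization and together control the
errors in \eqref{eq:i1}.

No result of \cite{GT} is used. The facts we quote are stated in the Appendix. The curvature
assumption enters through the Bakry--\'Emery estimate, the basic calculus for the Hessian
(including Bochner's inequality), and the evolution variational inequality, which is one of
the equivalent definitions of $\RCD(K,\infty)$.

\section{Kantorovich potentials along the geodesic}

The material of this section is known (see \cite{AGSa}, \cite{AGSb}, \cite{G15},
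\cite{G13}). We include the short proofs in order to have it in the form we need.

\subsection{The setting}\label{se:setting}

\begin{Setting}\label{set}
$(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space, where without loss of generality $K\le0$, and
$\ppi$ is an optimal geodesic test plan with bounded support. We put
$\mu_t:=(\e_t)_*\ppi$ and $\ell(\gamma):=\sfd(\gamma_0,\gamma_1)$, and we fix a ball $B$
containing all the curves in $\supp(\ppi)$. The letter $C$ denotes constants that may change
from line to line and are independent of the time $t$ and of the parameter $\eps$.
\end{Setting}

By the definition of $\ppi$, almost every $\gamma$ is a geodesic of constant speed
$\ell(\gamma)$, and all the couplings $(\e_t,\e_s)_*\ppi$ are optimal. For $t\ne s$, we call
\emph{$(t,s)$-potential} a Lipschitz function $\phi$ with bounded support such that, for
$\ppi$-a.e.\ $\gamma$,
\begin{equation}\label{eq:pot}
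x\ \mapsto\ (s-t)\phi(x)+\tfrac12\sfd^2(x,\gamma_s)\qquad
\text{attains its minimum at }x=\gamma_t .
\end{equation}

Every Kantorovich potential $\psi=-(s-t)\phi_t$ from $\mu_t$ to $\mu_s$ yields one. Indeed,
on $B$ the function $\psi^c$ is bounded above and not identically $-\infty$. Hence
\[
\tilde\psi(x):=\inf_{y\in B}\ \tfrac12\sfd^2(x,y)-\psi^c(y)\ \ge\ \psi(x)
\]
is Lipschitz on bounded sets and tends to $+\infty$ as $\sfd(x,B)\to\infty$. By
\eqref{eq:dual}, for $\ppi$-a.e.\ $\gamma$ the infimum defining $\tilde\psi(\gamma_t)$ is
attained at $\gamma_s$ and equals $\psi(\gamma_t)$. Therefore
\[
\phi:=\frac{(M-\tilde\psi)^+}{s-t},\qquad M:=\sup_B\tilde\psi,
\]
is a $(t,s)$-potential, and $\phi-\phi_t$ is $\mu_t$-a.e.\ constant. By locality
$\nabla\phi_t=\nabla\phi$ holds $\mu_t$-a.e.

Let $\varphi_0\ge0$ be a $(0,1)$-potential obtained in this way and, with $Q_t$ the
Hopf--Lax operator \eqref{eq:hl}, put
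\[
\varphi_t:=Q_t\varphi_0,\qquad\qquad v_t:=\nabla\varphi_t,\qquad\qquad t\in[0,1].
\]
The function $(t,x)\mapsto\varphi_t(x)$ is Lipschitz and $0\le\varphi_t\le\varphi_0$. Thus
$|v_t|\le C$, and $t\mapsto\varphi_t$ is Lipschitz in $L^2(\X)$ and bounded in
$W^{1,2}(\X)$. In particular $t\mapsto v_t\in L^2(T\X)$ is weakly continuous, hence Borel.
By \eqref{eq:hjapp}, Fubini's theorem and dominated convergence, there is a set
$\mathcal T\subset(0,1)$ of full measure on which $\partial_t\varphi_t$ exists in $L^2(\X)$
and
\begin{equation}\label{eq:hj}
\tfrac12|\nabla\varphi_t|^2\le-\partial_t\varphi_t\le C\qquad\mm\text{-a.e.}
\end{equation}
Moreover, for $0\le t<s\le1$,
\begin{equation}\label{eq:calib}
\varphi_s(y)-\varphi_t(x)\le\frac{\sfd^2(x,y)}{2(s-t)},\qquad
\text{with equality at $(x,y)=(\gamma_t,\gamma_s)$ for $\ppi$-a.e.\ $\gamma$.}
\end{equation}
For $t=0$ the inequality is the definition of $Q_s$, and for $t>0$ it follows from
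$\frac{\sfd^2(z,y)}s\le\frac{\sfd^2(z,x)}t+\frac{\sfd^2(x,y)}{s-t}$. The equality is
\eqref{eq:pot} when $(t,s)=(0,1)$. It follows in general because the inequalities along
$\gamma$ for $[0,t]$, $[t,s]$ and $[s,1]$ add up to the one for $[0,1]$. Note that, by
\eqref{eq:calib}, $\varphi_t$ is a $(t,s)$-potential for every $s\neq t$.

\subsection{First order differentiation}

\begin{Lemma}\label{le:first}
In Setting \ref{set} we have:
\begin{itemize}
\item[i)] Every $(t,s)$-potential $\phi$ satisfies $|\nabla\phi|\circ\e_t\le\ell$
$\ppi$-a.e.\ and $\nabla\phi=v_t$ $\mu_t$-a.e.
\item[ii)] For $g\in W^{1,2}(\X)$, the curve $t\mapsto g\circ\e_t\in L^2(\ppi)$ is weakly
differentiable at every $t\in[0,1]$, with derivative $\la\nabla g,v_t\ra\circ\e_t$.
\item[iii)] If $t\mapsto w_t$ is Lipschitz in $L^2(\X)$ and bounded in $W^{1,2}(\X)$, then
$t\mapsto w_t\circ\e_t\in L^2(\ppi)$ is Lipschitz and
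\begin{equation}\label{eq:chain}
\frac\d{\d t}(w_t\circ\e_t)=\big(\partial_tw_t+\la\nabla w_t,v_t\ra\big)\circ\e_t
\qquad\text{for a.e.\ }t .
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
\textbf{(i), (ii)} Fix $t$ and put $D_rg:=(g\circ\e_r-g\circ\e_t)/(r-t)$. By \eqref{eq:wug}
and \eqref{eq:comp},
\begin{equation}\label{eq:quot}
|D_rg|\le\frac{\ell}{r-t}\int_t^r|\nabla g|\circ\e_\tau\,\d\tau
\ \xrightarrow[r\to t]{}\ \ell\,|\nabla g|\circ\e_t\quad\text{in }L^2(\ppi),
\end{equation}
and $\|D_rg\|_{L^2(\ppi)}\le C\|g\|_{W^{1,2}}$. Let $\phi$ be a $(t,s)$-potential. By
\eqref{eq:pot} the descending slope of $(s-t)\phi$ at $\gamma_t$ is at most
$\sfd(\gamma_t,\gamma_s)=|s-t|\,\ell(\gamma)$, so \eqref{eq:slope} gives
$|\nabla\phi|\circ\e_t\le\ell$. Comparing $x=\gamma_r$ with $x=\gamma_t$ in \eqref{eq:pot},
for $r$ between $t$ and $s$, we also get
\[
D_r\phi\ge\Big(1-\frac{r-t}{2(s-t)}\Big)\ell^2 .
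\]
Let $\xi$ be a weak limit point of $D_rg$ as $r\to t$ from the side of $s$. Applying
\eqref{eq:quot} to $\phi+\lambda g$, $\lambda\in\R$, we obtain
\[
\ell^2+\lambda\xi\le\ell\,|\nabla(\phi+\lambda g)|\circ\e_t
\le\frac{\ell^2+|\nabla(\phi+\lambda g)|^2\circ\e_t}2
\le\ell^2+\Big(\lambda\la\nabla g,\nabla\phi\ra+\frac{\lambda^2}2|\nabla g|^2\Big)\circ\e_t .
\]
Dividing by $\lambda$ and letting $\lambda\to0^\pm$ gives
$\xi=\la\nabla g,\nabla\phi\ra\circ\e_t$. The choice $\phi=\varphi_t$ is allowed for every
$s\ne t$, which proves (ii). For a general $\phi$ we deduce that
$\la\nabla g,\nabla\phi-v_t\ra=0$ $\mu_t$-a.e., and taking $g=\phi-\varphi_t$ completes (i).

\textbf{(iii)} Write
\[
\frac{w_r\circ\e_r-w_t\circ\e_t}{r-t}=\frac{w_r-w_t}{r-t}\circ\e_r+D_rw_t .
\]
Both terms are bounded in $L^2(\ppi)$, so the curve is Lipschitz and thus a.e.\
differentiable. Whenever $\partial_tw_t$ exists in $L^2(\X)$, the first term converges to
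$(\partial_tw_t)\circ\e_t$ by \eqref{eq:comp}. The second converges weakly to
$\la\nabla w_t,v_t\ra\circ\e_t$ by (ii).
\end{proof}

\section{The heat flow of the potentials}

\subsection{The defect in the Hamilton--Jacobi equation}

For $\eps\in(0,1]$ define
\[
u^\eps_t:=e^{2K\eps}\,\h_\eps\varphi_t\quad(t\in[0,1]),\qquad\qquad
S^\eps_t:=\eps-\partial_tu^\eps_t-\tfrac12|\nabla u^\eps_t|^2\quad(t\in\mathcal T).
\]
For fixed $\eps$ the curve $t\mapsto u^\eps_t$ is Lipschitz in $D(\Delta)$, hence in
$W^{2,2}(\X)$, and $\partial_tu^\eps_t=e^{2K\eps}\h_\eps\partial_t\varphi_t$ for
$t\in\mathcal T$. The Bakry--\'Emery estimate \eqref{eq:be} gives $|\nabla u^\eps_t|\le C$,
so $u^\eps_t\in\Test$. Together with \eqref{eq:hj} it also gives
\[
\tfrac12|\nabla u^\eps_t|^2\le\tfrac12e^{2K\eps}\h_\eps\big(|\nabla\varphi_t|^2\big)
\le-\partial_tu^\eps_t\le C .
\]
From this and the Leibniz rule \eqref{eq:leib} we see that
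\begin{equation}\label{eq:S}
\eps\le S^\eps_t\le C,\qquad S^\eps_t-\eps\in W^{1,2}(\X),\qquad
\d S^\eps_t=-\d\,\partial_tu^\eps_t-\Hess{u^\eps_t}(\nabla u^\eps_t,\cdot).
\end{equation}
These formulas show that all the quantities below are measurable in $(\eps,t)$. Finally,
$\eps\mapsto u^\eps_t$ and $\eps\mapsto\partial_tu^\eps_t$ are $C^1$ in $W^{1,2}(\X)$, so
$\eps\mapsto S^\eps_t$ is $C^1$ on $(0,1]$ with values in $L^1$ of any bounded set.

\begin{Proposition}[The defect is a supersolution]\label{pr:super}
Let $t\in\mathcal T$ and $\eps\in(0,1]$. For every non-negative
$\zeta\in W^{1,2}\cap L^\infty(\X)$ with bounded support,
\begin{equation}\label{eq:super}
\int\zeta\,\partial_\eps S^\eps_t+\la\nabla\zeta,\nabla S^\eps_t\ra\,\d\mm
\ge\int\zeta\big(|\Hess{u^\eps_t}|^2_\HS+2KS^\eps_t\big)\,\d\mm .
\end{equation}
\end{Proposition}

\begin{proof}
Drop the indices and put $p:=\partial_tu$. Both $u$ and $p$ solve
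$\partial_\eps z=\Delta z+2Kz$, so
\[
\partial_\eps S=1-\Delta p-2Kp-\la\nabla u,\nabla\Delta u\ra-2K|\nabla u|^2,\qquad\qquad
\nabla S=-\nabla p-\tfrac12\nabla|\nabla u|^2 .
\]
On the left of \eqref{eq:super} the terms containing $\Delta p$ and $\nabla p$ cancel. By
Bochner's inequality \eqref{eq:boch}, what remains is at least
\[
\int\zeta\big(|\Hess u|_\HS^2+1-2Kp-K|\nabla u|^2\big)\,\d\mm .
\]
To conclude, note that $-2Kp-K|\nabla u|^2=2K(S-\eps)\ge2KS$.
\end{proof}

\subsection{Uniform estimates}

We begin with \eqref{eq:i2}, which is where the optimality of the geodesic is exploited.

\begin{Lemma}[First order estimate]\label{le:gap}
For $0<a<b<1$ there is a constant $C_{a,b}$ such that
\begin{equation}\label{eq:gap}
\int_a^b\!\!\int S^\eps_t+\tfrac12|\nabla u^\eps_t-v_t|^2\,\d\mu_t\,\d t
\le C_{a,b}\,\eps\qquad\forall\eps\in(0,1].
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:chain} and the definition of $S^\eps_t$, for a.e.\ $t$ we have
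\[
\frac\d{\d t}\int u^\eps_t\,\d\mu_t
=\int\partial_tu^\eps_t+\la\nabla u^\eps_t,v_t\ra\,\d\mu_t
=\eps+\int\tfrac12|v_t|^2-S^\eps_t-\tfrac12|\nabla u^\eps_t-v_t|^2\,\d\mu_t .
\]
Lemma \ref{le:first}(i) and the equality in \eqref{eq:calib} give
$\frac12\int|v_t|^2\,\d\mu_t\le\frac12\int\ell^2\,\d\ppi
=\frac\d{\d t}\int\varphi_t\,\d\mu_t$. Hence the left-hand side of \eqref{eq:gap} is at most
\[
\eps+\int u^\eps_a-\varphi_a\,\d\mu_a+\int\varphi_b-u^\eps_b\,\d\mu_b
\le C\eps+\int\varphi_a\,\d(\h_\eps\mu_a-\mu_a)+\int\varphi_b\,\d(\mu_b-\h_\eps\mu_b),
\]
where we used $|u^\eps_t-\h_\eps\varphi_t|\le C\eps$ and the symmetry of $\h_\eps$.

By \eqref{eq:calib}, for $t<s$ and probability measures $\alpha,\beta$ we have
$\int\varphi_s\,\d\beta-\int\varphi_t\,\d\alpha\le\frac{W_2^2(\alpha,\beta)}{2(s-t)}$, with
equality for $(\alpha,\beta)=(\mu_t,\mu_s)$. On the intervals $[0,a]$ and $[b,1]$ this gives
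\[
\begin{split}
\int\varphi_a\,\d(\h_\eps\mu_a-\mu_a)
&\le\frac{W_2^2(\mu_0,\h_\eps\mu_a)-W_2^2(\mu_0,\mu_a)}{2a},\\
\int\varphi_b\,\d(\mu_b-\h_\eps\mu_b)
&\le\frac{W_2^2(\h_\eps\mu_b,\mu_1)-W_2^2(\mu_b,\mu_1)}{2(1-b)} .
\end{split}
\]
Both right-hand sides are at most $C_{a,b}\,\eps$ by \eqref{eq:evi}.
\end{proof}

We turn to \eqref{eq:i3}.

\begin{Lemma}[Second order estimate]\label{le:second}
For every $t\in\mathcal T$,
\begin{equation}\label{eq:second}
\int_0^1\!\!\int_B\frac{|\nabla S^\eps_t|^2}{S^\eps_t}+|\Hess{u^\eps_t}|_\HS^2
\,\d\mm\,\d\eps\le C .
\end{equation}
\end{Lemma}

\begin{proof}
Drop the indices and put $\chi:=(1-\sfd(\cdot,B))^+$. By \eqref{eq:S} the function
$\zeta:=\chi^2S^{-1/2}$ is admissible in \eqref{eq:super}, and Young's inequality gives
\[
-\la\nabla\zeta,\nabla S\ra
=\zeta\frac{|\nabla S|^2}{2S}-\frac{2\chi}{\sqrt S}\la\nabla\chi,\nabla S\ra
\ge\zeta\frac{|\nabla S|^2}{4S}-4\sqrt S\,|\nabla\chi|^2 .
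\]
Therefore
\[
\begin{split}
\frac\d{\d\eps}\int2\chi^2\sqrt S\,\d\mm&=\int\zeta\,\partial_\eps S\,\d\mm\\
&\ge\int\zeta\Big(\frac{|\nabla S|^2}{4S}+|\Hess u|^2_\HS\Big)\d\mm
-\int\sqrt S\,\big(4|\nabla\chi|^2+2|K|\chi^2\big)\,\d\mm .
\end{split}
\]
Since $S\le C$ and $\mm(\supp(\chi))<\infty$, both the last integral and
$\int2\chi^2\sqrt S\,\d\mm$ lie in $[0,C]$, and $\zeta\ge1/C$ on $B$. Integrate over
$\eps\in[\delta,1]$ and let $\delta\downarrow0$.
\end{proof}

\begin{Corollary}[The errors vanish]\label{co:vanish}
There is a sequence $\eps_n\downarrow0$ such that, for all $0<a<b<1$,
\begin{equation}\label{eq:vanish}
\lim_{n\to\infty}\int_a^b\!\!\int|\nabla S^{\eps_n}_t|
+|\Hess{u^{\eps_n}_t}|_\HS\,|\nabla u^{\eps_n}_t-v_t|\,\d\mu_t\,\d t=0 .
\end{equation}
\end{Corollary}

\begin{proof}
Let $I(\eps)$ be as in \eqref{eq:i3}. Since $\mu_t\le C\mm|_B$, Lemma \ref{le:second} and
Tonelli's theorem give $\int_0^1I(\eps)\,\d\eps<\infty$. Hence $\eps_nI(\eps_n)\to0$ for
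some $\eps_n\downarrow0$. By the Cauchy--Schwarz inequality and Lemma \ref{le:gap}, the
square of the integral in \eqref{eq:vanish} is at most
\[
I(\eps_n)\int_a^b\!\!\int S^{\eps_n}_t+|\nabla u^{\eps_n}_t-v_t|^2\,\d\mu_t\,\d t
\le2C_{a,b}\,\eps_nI(\eps_n).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{se:setting} and Lemma \ref{le:first}(i) we have $\nabla\phi_t=v_t$
$\mu_t$-a.e., whatever the choice of $\phi_t$. Put
\[
F_0(t):=f\circ\e_t,\qquad F_1(t):=\la\nabla f,v_t\ra\circ\e_t,\qquad
F_2(t):=\Hess f(v_t,v_t)\circ\e_t .
\]
We must show that $F_0\in C^2([0,1],L^2(\ppi))$ with $F_0'=F_1$ and $F_0''=F_2$. Since
$|v_t|\le C$ and $\mu_t\le C\mm$, we have $\sup_t\|F_i(t)\|_{L^2(\ppi)}\le C\|f\|_{W^{2,2}}$
for $i=0,1,2$. The claim is therefore stable under convergence of $f$ in $W^{2,2}(\X)$, and
we may assume that $f\in\Test$.

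\medskip
\noindent\textbf{The formula in the sense of distributions.}
Let $w^\eps_t:=\la\nabla f,\nabla u^\eps_t\ra$. For fixed $\eps$ this curve is Lipschitz in
$L^2(\X)$ and, by \eqref{eq:leib}, bounded in $W^{1,2}(\X)$. By \eqref{eq:S} and
\eqref{eq:leib},
\[
\begin{split}
\partial_tw^\eps_t&=-\la\nabla f,\nabla S^\eps_t\ra
-\Hess{u^\eps_t}(\nabla f,\nabla u^\eps_t),\\
\la\nabla w^\eps_t,v_t\ra&=\Hess f(\nabla u^\eps_t,v_t)+\Hess{u^\eps_t}(\nabla f,v_t).
\end{split}
\]
Thus Lemma \ref{le:first}(iii) gives, for a.e.\ $t$,
\begin{equation}\label{eq:key}
\frac\d{\d t}(w^\eps_t\circ\e_t)
=\Big(\Hess f(\nabla u^\eps_t,v_t)+\Hess{u^\eps_t}(\nabla f,v_t-\nabla u^\eps_t)
-\la\nabla f,\nabla S^\eps_t\ra\Big)\circ\e_t .
\end{equation}
Fix $0<a<b<1$, take $\eps=\eps_n$ and pass to the limit in $L^1((a,b),L^1(\ppi))$. By Lemma
\ref{le:gap}, $w^{\eps_n}_t\circ\e_t$ converges to $F_1$ and the first term on the right of
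\eqref{eq:key} converges to $F_2$. The other two terms tend to zero by Corollary
\ref{co:vanish}, because $|\nabla f|\in L^\infty(\X)$. Hence $F_1'=F_2$ in the sense of
distributions on $(0,1)$. By Lemma \ref{le:first}(iii), $F_0$ is Lipschitz on $[0,1]$ and
$F_0'=F_1$ a.e., so $F_0''=F_2$ in the same sense.

\medskip
\noindent\textbf{Continuity of the derivatives.}
As $F_2$ is bounded in $L^2(\ppi)$, we get $F_0\in C^{1,1}([0,1],L^2(\ppi))$. By Lemma
\ref{le:first}(ii), $F_0'(t)=F_1(t)$ for \emph{every} $t\in[0,1]$. In particular
$t\mapsto\la\nabla f,v_t\ra\circ\e_t$ is continuous on $[0,1]$ for each $f\in\Test$.

Now let $A=g\,\d f_1\otimes\d f_2$ with $g,f_1,f_2\in\Test$. Then
\[
A(v_t,v_t)\circ\e_t=(g\circ\e_t)\,\big(\la\nabla f_1,v_t\ra\circ\e_t\big)\,
\big(\la\nabla f_2,v_t\ra\circ\e_t\big)
\]
is continuous in $L^2(\ppi)$, because each factor is continuous in $L^2(\ppi)$ and bounded
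in $L^\infty(\ppi)$. Such tensors span a dense subspace of $L^2((T^*)^{\otimes2}\X)$, and
$\sup_t\|A(v_t,v_t)\circ\e_t\|_{L^2(\ppi)}\le C\|A\|_{L^2}$ for every $A$. The continuity
therefore holds for all $A\in L^2((T^*)^{\otimes2}\X)$. Taking $A=\Hess f$ we see that $F_2$
is continuous on $[0,1]$. Hence $F_0\in C^2([0,1],L^2(\ppi))$ and $F_0''=F_2$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
As recalled in Section \ref{se:ot}, $\mu_t=(\e_t)_*\ppi$ for an optimal geodesic test plan
$\ppi$ with bounded support. Apply Theorem \ref{thm:main} and integrate with respect to
$\ppi$.
\end{proof}

\begin{Remark}
The norms of $F_0(t)$ and $F_1(t)$ are controlled by $\|f\|_{W^{1,2}}$, and $\Test$ is dense
in $W^{1,2}(\X)$. Hence $t\mapsto f\circ\e_t$ is $C^1$ for every $f\in W^{1,2}(\X)$. This
recovers Gigli's first order formula (\cite{G13}, in the form of \cite[Theorem 1.1]{GT}),
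which we did not assume.
\end{Remark}

\appendix
\section{Background on \texorpdfstring{$\RCD$}{RCD} spaces}

We list the results quoted above. Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space.
In particular $(\X,\sfd)$ is complete and separable, $\mm$ is finite on bounded sets, and
$W^{1,2}(\X)$ and $L^2(T\X)$ are separable Hilbert spaces.

\subsection{Sobolev calculus}

\textbf{Gradients} (\cite{AGSa}, \cite{G18}). The gradient is linear and local, and obeys
the chain and product rules. Let $\ppi$ be a test plan, that is, a probability measure on
curves with finite kinetic energy and $(\e_t)_*\ppi\le C\mm$ for all $t$. For
$g\in L^2(\X)$,
\begin{equation}\label{eq:comp}
\|g\circ\e_t\|_{L^2(\ppi)}\le\sqrt C\,\|g\|_{L^2(\X)}\qquad\text{and}\qquad
t\mapsto g\circ\e_t\in L^2(\ppi)\ \text{ is continuous},
\end{equation}
as one sees by approximating $g$ with bounded continuous functions. For $g\in W^{1,2}(\X)$
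and $t<r$, the definition of the minimal weak upper gradient gives
\begin{equation}\label{eq:wug}
|g(\gamma_r)-g(\gamma_t)|\le\int_t^r|\nabla g|(\gamma_\tau)\,|\dot\gamma_\tau|\,\d\tau
\qquad\text{for $\ppi$-a.e.\ }\gamma .
\end{equation}
A Lipschitz function $g$ with bounded support belongs to $W^{1,2}(\X)$, and its descending
slope $|D^-g|(x):=\limsup_{y\to x}(g(x)-g(y))^+/\sfd(x,y)$ is an upper gradient. Hence, with
$\lip\,g$ the local Lipschitz constant,
\begin{equation}\label{eq:slope}
|\nabla g|\le|D^-g|\le\lip\,g\qquad\mm\text{-a.e.}
\end{equation}
Such functions are dense in $W^{1,2}(\X)$.

\medskip
\noindent\textbf{Heat flow} (\cite{AGSb}, \cite{AGMR}). The semigroup
$\h_\eps=e^{\eps\Delta}$ is self-adjoint on $L^2(\X)$, preserves positivity and mass, and
contracts the $L^\infty$ norm. By the spectral theorem, for $\eps>0$ it is bounded from
$L^2(\X)$ to the domain of any power of $\Delta$ and depends smoothly on $\eps$. The
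Bakry--\'Emery estimate is
\begin{equation}\label{eq:be}
|\nabla\h_\eps g|^2\le e^{-2K\eps}\,\h_\eps\big(|\nabla g|^2\big)\qquad\mm\text{-a.e.},
\quad\forall g\in W^{1,2}(\X).
\end{equation}

\medskip
\noindent\textbf{Hessian} (\cite{Sav}, \cite[Sections 3.1--3.3]{G18}). The space
\[
\Test:=\big\{g\in D(\Delta)\cap L^\infty(\X):\ |\nabla g|\in L^\infty(\X),\
\Delta g\in W^{1,2}(\X)\big\}
\]
is dense in $W^{1,2}(\X)$, and the tensors $g\,\d f_1\otimes\d f_2$ with $g,f_1,f_2\in\Test$
span a dense subspace of $L^2((T^*)^{\otimes2}\X)$. A function $g\in W^{2,2}(\X)$ has a
symmetric Hessian in $L^2((T^*)^{\otimes2}\X)$, and
$\|g\|^2_{W^{2,2}}=\|g\|^2_{W^{1,2}}+\int|\Hess g|^2_\HS\,\d\mm$. The space $D(\Delta)$,
with its graph norm, embeds continuously in $W^{2,2}(\X)$. The closures of $\Test$ and of
$D(\Delta)$ in $W^{2,2}(\X)$ coincide and are denoted by $H^{2,2}(\X)$. For $f,g\in\Test$ we
have $\la\nabla f,\nabla g\ra\in W^{1,2}(\X)$ and
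\begin{equation}\label{eq:leib}
\d\la\nabla f,\nabla g\ra=\Hess f(\nabla g,\cdot)+\Hess g(\nabla f,\cdot).
\end{equation}
Bochner's inequality \cite[Theorem 3.3.8]{G18} states that, for $g\in\Test$,
\begin{equation}\label{eq:boch}
\int-\tfrac12\la\nabla\zeta,\nabla|\nabla g|^2\ra-\zeta\la\nabla g,\nabla\Delta g\ra\,\d\mm
\ge\int\zeta\big(|\Hess g|_\HS^2+K|\nabla g|^2\big)\,\d\mm
\end{equation}
for all Lipschitz $\zeta\ge0$ with bounded support. By density and Fatou's lemma it holds
for all non-negative $\zeta\in W^{1,2}(\X)$.

\subsection{Optimal transport}\label{se:ot}

In what follows $\mu,\nu$ are probability measures with bounded densities and bounded
supports.

\medskip
\noindent\textbf{Duality} (\cite[Theorem 5.10]{Vil}). For $\psi:\X\to\R\cup\{-\infty\}$ put
$\psi^c(y):=\inf_x\frac12\sfd^2(x,y)-\psi(x)$. A Kantorovich potential from $\mu$ to $\nu$
is a $c$-concave function $\psi$ with
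$\int\psi\,\d\mu+\int\psi^c\,\d\nu=\frac12W_2^2(\mu,\nu)$. Such functions exist, and each of
them satisfies
\begin{equation}\label{eq:dual}
\psi(x)+\psi^c(y)=\tfrac12\sfd^2(x,y)\qquad
\text{a.e.\ with respect to every optimal coupling of $\mu$ and $\nu$.}
\end{equation}

\medskip
\noindent\textbf{Hopf--Lax formula} (\cite[Section 3]{AGSa}). For $g$ bounded and Lipschitz
put $Q_0g:=g$ and
\begin{equation}\label{eq:hl}
Q_tg(x):=\inf_{y\in\X}\ g(y)+\frac{\sfd^2(x,y)}{2t},\qquad t>0 .
\end{equation}
Then $(t,x)\mapsto Q_tg(x)$ is Lipschitz on $[0,1]\times\X$ and, for every $x\in\X$,
\begin{equation}\label{eq:hjapp}
\partial_tQ_tg(x)+\tfrac12(\lip\,Q_tg)^2(x)\le0\qquad\text{for a.e.\ }t>0 .
\end{equation}

\medskip
\noindent\textbf{Evolution variational inequality} (\cite{AGSb}, \cite{AGMR}). For
$\mu=\rho\mm$ put $\h_\eps\mu:=(\h_\eps\rho)\mm$ and
$H(\mu\,|\,\mm):=\int\rho\log\rho\,\d\mm$. The curve $\eps\mapsto\h_\eps\mu$ is
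$W_2$-continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$, and
\[
\frac\d{\d\eps}\frac{W_2^2(\h_\eps\mu,\nu)}2+\frac K2W_2^2(\h_\eps\mu,\nu)
\le H(\nu\,|\,\mm)-H(\h_\eps\mu\,|\,\mm)\qquad\text{for a.e.\ }\eps>0 .
\]
Here $H(\nu\,|\,\mm)<\infty$, and the entropy is bounded below on $W_2$-bounded sets.
Integrating, we find a constant $C_{\mu,\nu}$ such that
\begin{equation}\label{eq:evi}
W_2^2(\h_\eps\mu,\nu)\le W_2^2(\mu,\nu)+C_{\mu,\nu}\,\eps\qquad\forall\eps\in[0,1].
\end{equation}

\medskip
\noindent\textbf{Geodesics} (\cite{Raj}, \cite{RS}). There is exactly one $W_2$-geodesic
from $\mu$ to $\nu$, and it is of the form $t\mapsto(\e_t)_*\ppi$ for an optimal geodesic
test plan $\ppi$ with bounded support. This fact is needed only for Theorem \ref{thm:int}.

\end{document}
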